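\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}
\allowdisplaybreaks

\begin{document}

\title{\bf Curved Fronts in a Periodic Shear Flow:\\ the Sharp Existence Criterion\\ for Monostable Reactions}
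\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study conical travelling fronts of a reaction-diffusion equation in $\R^2$ with a periodic shear flow. For every nondegenerate monostable reaction, every pair of angles and every speed, we give a necessary and sufficient condition for the existence of such a front. It involves the minimal speeds of the planar fronts in all the directions between the two sides of the cone. For KPP reactions, the known existence theorem extends to nonconcave nonlinearities, and its restriction on the angles is necessary. For general monostable reactions, both conclusions fail: we construct an equation with a front of inverted shape, and with a cone whose admissible speeds form an open half-line.

\medskip
\noindent{\it Keywords:} curved fronts, shear flow, monostable reaction, minimal speed, pushed and pulled fronts.
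\end{abstract}

\section{Introduction and main results}

This paper deals with the equation
\begin{equation}\label{par}
u_t=\Delta u+q(x)\,u_y+f(u),\qquad t\in\R,\ (x,y)\in\R^2 .
\end{equation}
For some $\delta\in(0,1)$ and $L>0$, the shear flow and the reaction satisfy
\begin{equation}\label{cq}
q\in C^{0,\delta}(\R),\qquad q(\cdot+L)=q,\qquad\int_0^Lq=0,
\end{equation}
\begin{equation}\label{cf}
f\in C^{1,\delta}([0,1]),\quad f(0)=f(1)=0,\quad f>0\hbox{ in }(0,1),\quad f'(0)>0>f'(1).
\end{equation}
A travelling front $u=\phi(x,y+ct)$ has a profile solving
\begin{equation}\label{eq}
\Delta\phi+(q(x)-c)\,\phi_y+f(\phi)=0,\qquad 0<\phi<1\quad\hbox{in }\R^2 .
\end{equation}
Given $\alpha,\beta\in(0,\pi)$, put $p_-=-\cot\alpha$ and $p_+=\cot\beta$. Let $G(x)=p_-x$ for $x\le0$ and $G(x)=p_+x$ for $x\ge0$. The front is called conical if
\begin{equation}\label{cc}
\lim_{l\to-\infty}\ \sup_{y+G(x)\le l}\phi=0,\qquad \lim_{l\to+\infty}\ \inf_{y+G(x)\ge l}\phi=1 .
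\end{equation}
Observe that $\alpha+\beta<\pi$ means $p_-<p_+$, and that $\alpha+\beta>\pi$ means $p_+<p_-$.

Without advection, conical fronts go back to Bonnet and Hamel \cite{BoH} and Hamel and Monneau \cite{HM} for combustion reactions, to Hamel and Nadirashvili \cite{HN} for concave ones, and to Ninomiya and Taniguchi \cite{NT}, among others, for bistable ones. For concave reactions, all entire solutions were recently classified by Guo, Wang and Zhou \cite{GWZ}. Haragus and Scheel \cite{HS} treated almost planar corners by analogy with viscous shocks.

Problem (\ref{eq})-(\ref{cc}) was introduced by El Smaily, Hamel and Huang \cite{EHH}. They proved that, if $f$ is \emph{concave} and $\alpha+\beta\le\pi$, it has a solution exactly when $c$ is at least the larger of the two planar minimal speeds attached to the sides of the cone. They left open whether $\alpha+\beta\le\pi$ is necessary. Their supersolution is the sum of two planar fronts, and it relies on the subadditivity of $f$. Bu and Wang \cite{BW} extended the result to pyramidal fronts for KPP reactions, and El Smaily \cite{E} considered combustion reactions with an even flow.

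The works closest to ours concern spatially periodic bistable equations. Guo, Li, Liu and Wang \cite{GLLW} constructed curved fronts when the two planar speeds are equal, exceed the speeds in all intermediate directions, and have nonzero derivatives with respect to the direction. They proved the first two conditions necessary and left the third undecided. Guo and Wang \cite{GW} treated higher dimensions and the inverted shape, also under a derivative condition; see Sheng and Zhang \cite{SZ} for combustion reactions. As far as we know, no existence criterion was available for (\ref{eq})-(\ref{cc}) under the sole assumption (\ref{cf}). The difficulty is that $0$ is unstable, so that errors in the exponential tails cannot be absorbed, and that each side of the cone may carry a supercritical, a pulled or a pushed planar front.

\begin{notation}\label{not}{\rm
For $p\in\R$, let $z_p=y+px$. A function is {\it $p$-periodic} if it is invariant under the translation $T_p=(L,-pL)$. A {\it planar front} of slope $p$ is a $p$-periodic solution $U$ of (\ref{eq}) with $U_y>0$, which tends to $0$ as $z_p\to-\infty$ and to $1$ as $z_p\to+\infty$. There is $g(p)>0$ such that a planar front exists if and only if $c\ge g(p)$; see \cite{BH,W} and \cite[Section 2]{EHH}. In the notation of \cite{EHH}, $g(p_-)=c^*_{A,q\sin\alpha,f}/\sin\alpha$ and $g(p_+)=c^*_{B,q\sin\beta,f}/\sin\beta$.}
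\end{notation}

Our main result settles the existence question for all angles and all speeds.

\begin{theorem}\label{main}
Assume $(\ref{cq})$ and $(\ref{cf})$, and let $\alpha,\beta\in(0,\pi)$ and $c\in\R$.\par
i$)$ If $\alpha+\beta\le\pi$, then $(\ref{eq})$-$(\ref{cc})$ has a solution if and only if there is $\eps>0$ such that
\begin{equation}\label{C1}
c\ \ge\ g(p)+\eps\,(p-p_-)(p_+-p)\quad\hbox{for all }p\in[p_-,p_+].
\end{equation}\par
ii$)$ If $\alpha+\beta>\pi$, then $(\ref{eq})$-$(\ref{cc})$ has a solution if and only if $c=g(p_-)=g(p_+)$ and there is $\eps>0$ such that
\begin{equation}\label{C2}
c\ \le\ g(p)-\eps\,(p-p_+)(p_--p)\quad\hbox{for all }p\in[p_+,p_-].
\end{equation}
\end{theorem}

In case i) the threshold is therefore $c^*=\max_{[p_-,p_+]}g$, and (\ref{C1}) decides whether $c^*$ itself is admissible. In case ii) at most one speed is admissible. The quadratic terms forbid $g$ to be tangent to the level $c$ at $p_\pm$. Thus the analogue of the derivative condition of \cite{GLLW,GW} is necessary in our setting.

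\begin{corollary}\label{cor}
Assume in addition that $f(u)\le f'(0)u$ in $[0,1]$, or that $q\equiv0$. Then $(\ref{eq})$-$(\ref{cc})$ has a solution if and only if $\alpha+\beta\le\pi$ and $c\ge\max(g(p_-),g(p_+))$.
\end{corollary}

This contains Theorem 1.1 of \cite{EHH} and answers the question on the angles raised there. One might expect the same statement for every $f$ satisfying (\ref{cf}). Our second theorem shows that it is false, so that the intermediate directions in Theorem \ref{main} cannot be dispensed with.

\begin{theorem}\label{ex}
There are $C^\infty$ functions $q$ and $f$ satisfying $(\ref{cq})$ and $(\ref{cf})$, with $q$ even, such that $g(-p^*)=g(p^*)<g(0)$ for some $p^*>0$. For this equation,\par
i$)$ for some $\alpha=\beta>\pi/2$ and some $c$, problem $(\ref{eq})$-$(\ref{cc})$ has a solution;\par
ii$)$ for some $\alpha=\beta<\pi/2$, the admissible speeds form an open half-line $(c^*,+\infty)$, with $c^*>\max(g(p_-),g(p_+))$.
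\end{theorem}

\begin{remark}{\rm
Irregular dependence of speeds on the direction is known for bistable reactions that depend on the space variables \cite{DG}, and loss of quasiconvexity is known in the homogenization of viscous Hamilton--Jacobi equations \cite{KY}. In Theorem \ref{ex} the reaction is positive and homogeneous, and the only heterogeneity is a shear flow.}
\end{remark}

\noindent{\bf Outline of the rest of the paper.} Section \ref{s2} gathers comparison principles. In Section~\ref{s3} we bend the planar fronts of minimal speed into barriers, and we prove a Liouville theorem at the critical points of $g$. The existence and nonexistence parts of Theorem~\ref{main} occupy Sections \ref{s4} and \ref{s5}. Theorem \ref{ex} is proved in Section \ref{s6}.

\section{Planar fronts and comparison principles}\label{s2}

We extend $f$ to a $C^{1,\delta}$ function on $\R$, affine on each side of $[0,1]$. We write $X=(x,y)$, $u^\tau(x,y)=u(x,y+\tau)$, and
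$$\cM=\Delta+(q-c)\partial_y,\qquad N[u]=\cM u+f(u),\qquad \cL_0=\cM+f'(0).$$
We write $N_{c'}$ when $c$ is replaced by $c'$. When the slope $p$ is fixed, $z$ stands for $z_p$ and a {\it strip} is a set $\{|z|\le A\}$. Limits as $z\to\pm\infty$ are uniform. The letters $C,\gamma$ denote positive constants which may change from line to line. The reflection $x\mapsto-x$ changes $q$ into $q(-\cdot)$ and $p$ into $-p$, and it exchanges left and right.

A {\it subsolution} is an upper semicontinuous function $u$, with values in $[0,1]$, such that $N[u]\ge0$ in the viscosity sense \cite{CIL}. Supersolutions are defined symmetrically. Subsolutions are stable under translations in $L\Z\times\R$, upper envelopes of suprema, and upper half-relaxed limits. By the Harnack and Schauder estimates, solutions of (\ref{eq}) satisfy $|\nabla\phi|+|\nabla^2\phi|\le C\phi$. Likewise, if $U$ is a planar front, the $C^{2,\delta}$ norm of $U_y$ on the unit disc centered at $X$ is at most $CU_y(X)$.

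We use Weinberger's spreading theorem \cite{W} in the same form as \cite[Section 3]{EHH}. If $c<g(p)$, and if $u_0$ is continuous with $0\le u_0\le1$ and $\inf_{z\ge A}u_0>0$ for some $A$, then the solution of $u_t=N[u]$ with datum $u_0$ tends to $1$ locally uniformly. The comparison principle gives the following.

\begin{lemma}\label{spread}
If $c<g(p)$, every supersolution $v$ such that $\inf_{z\ge A}v>0$ for some $A$ is identically equal to $1$.
\end{lemma}

If $U$ is a planar front with speed $g(p)$ and $|\eta|\le1$, then $U(x,y+\eta x)$ is a supersolution for the speed $g(p)+C|\eta|$, where $C$ depends only on $q$, $f$ and an upper bound for $g(p)$. Hence $g(p+\eta)\le g(p)+C|\eta|$, and $g$ is locally Lipschitz continuous.

From now on $c>0$. For $\xi\in\R^2$, let $k(\xi)$ be the principal eigenvalue of the operator $(d/dx+\xi_1)^2+\xi_2^2+\xi_2q+f'(0)$ on $L$-periodic functions, and let $\psi_\xi>0$ be the eigenfunction with mean $1$. Then
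$$E_\xi=e^{\xi\cdot X}\psi_\xi(x)\quad\hbox{satisfies}\quad \cL_0E_\xi=H(\xi)E_\xi,\qquad H(\xi)=k(\xi)-c\,\xi_2 .$$
It is classical that $k$ and $\psi_\xi$ are smooth in $\xi$, that $k$ is strictly convex, and that $k(\xi)\ge|\xi|^2+f'(0)$. Moreover, every positive solution of $\cL_0v=0$ in $\R^2$ has the form
\begin{equation}\label{agmon}
v=\int_{\{H=0\}}E_\xi\,d\mu(\xi)
\end{equation}
with a finite positive measure $\mu$; see \cite{A} and \cite[Chapter 8]{P}. If $v$ is $p$-periodic, then $v(nT_p)$ is bounded for $n\in\Z$, so $\mu$ is carried by the ray $\{\lambda(p,1):\lambda>0\}$. Set
$$\Omega=\{H<0\},\qquad g_0(p)=\min_{\lambda>0}\frac{k(\lambda p,\lambda)}\lambda=\min_{t>0}\,t\,k\Big(\frac pt,\frac1t\Big).$$
The ray of slope $p$ meets $\Omega$ if and only if $g_0(p)<c$. The last formula shows that $g_0$ is convex. The strict convexity of $H$ gives
\begin{equation}\label{strict}
p_1<p<p_2,\quad g_0(p_1)\le c,\quad g_0(p_2)\le c\quad\Longrightarrow\quad g_0(p)<c .
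\end{equation}
When $g_0(p)\le c$, we call $\lambda_p$ the smallest root of $H(\lambda(p,1))=0$.

\begin{lemma}\label{slow}
There holds $g_0\le g$. If $g_0(p)\le c$ and a solution $\phi$ of $(\ref{eq})$ tends to $0$ as $z\to-\infty$, then $\phi\le C_\lambda e^{\lambda z}$ for every $\lambda\in(0,\lambda_p)$.
\end{lemma}

\pf If $X_n\in L\Z\times\R$ and $z(X_n)\to-\infty$, a subsequence of $\phi(\cdot+X_n)/\phi(X_n)$ converges in $C^2_{loc}$ to a function (\ref{agmon}). For a planar front the limit is $p$-periodic, so the ray meets $\{H=0\}$. This proves $g_0\le g$.

The segment $[0,\lambda](p,1)$ is disjoint from the compact convex set $\{H\le0\}$. So there is $e\in L\Z\times\R$ with $\min_{\{H\le0\}}\xi\cdot e>\max(0,\lambda z(e))$. Taking $\xi=\lambda_p(p,1)$ shows that $z(e)>0$. By (\ref{agmon}) and compactness, $\phi(X)\le e^{-\lambda z(e)}\phi(X+e)$ whenever $z(X)$ is negative enough. Iterating this inequality gives the bound.\qed

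\begin{lemma}\label{comp}
Let $\xi=\lambda(p,1)\in\Omega$. There is $\eps_0\in(0,1/2)$, depending only on $f$ and on a lower bound for $|H(\xi)|$, such that $N[tE_\xi]<0$ wherever $0<tE_\xi\le\eps_0$, and such that the following holds. Let $u$ be a subsolution and $v$ a $C^2$ supersolution in a half-plane $D$ bounded by a level line of $z$, with $u\le v$ on $\partial D$. If either $u\le\min(\eps_0,Ce^{\lambda z})$ in $D$, or $v\ge1-\eps_0$ in $D$, then $u\le v$ in $D$.
\end{lemma}

\pf Choose $\eps_0$ so that $|f'-f'(0)|\le|H(\xi)|/2$ on $[0,\eps_0]$ and $f'\le f'(1)/2$ on $[1-\eps_0,1]$. The first assertion follows. In the first case of the second one, $w=(u-v)/E_\xi$ is bounded above. If $\sup w>0$, then for small $t>0$ the function $w-t\sqrt{1+|X|^2}$ has an interior maximum, at which $w\ge\frac12\sup w$. The inequalities for $u$ and $v$ give $0\le H(\xi)w/2+O(t)$ there, which is absurd for small $t$. The second case is identical, with $1$ in place of $E_\xi$.\qed

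We say that $u$ {\it decays fast} for the slope $p$ if $u\le Ce^{\lambda z}$ for some $\lambda$ with $\lambda(p,1)\in\Omega$. If $u$ is a subsolution, the bound then holds for every $\xi'=\lambda'(p,1)\in\Omega$. Indeed, one compares $u$ with a small multiple of $E_{\xi'}$ in a half-plane where $u$ is small enough. Repeating this comparison with $\xi=\xi'$, we see that
\begin{equation}\label{unif}
\begin{array}{c}\hbox{the constant in $u\le Ce^{\lambda'z}$ depends only on a compact subset of $\Omega$}\\ \hbox{containing $\xi'$ and on a modulus for the convergence $u\to0$ as $z\to-\infty$.}\end{array}
\end{equation}
The next lemma is a version of the sliding method of \cite{BN}.

\begin{lemma}\label{slide}
Let $u$ decay fast, and let $v$ be a Lipschitz $C^2$ function which tends to $1$ as $z\to+\infty$. Both take values in $[0,1]$.\par
i$)$ If $u$ is a subsolution and $v$ a supersolution outside a strip, and if $\inf(v-u)>0$ in every strip, then $u\le v^{-s}$ for all small $s>0$.\par
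ii$)$ If $u\not\equiv0$ is a subsolution and $v$ a supersolution in $\R^2$, and if $v\to0$ as $y\to-\infty$ for each $x$, then there is a smallest $\tau$ such that $u\le v^\tau$. Moreover, $\inf(v^\tau-u)=0$ in some strip.
\end{lemma}

\pf i) Take $A$ large. For small $s$, we have $u\le v^{-s}$ in $\{|z|\le A\}$, and Lemma \ref{comp} applies in the two remaining half-planes.

ii) Choose $a$ with $u\le\eps_0$ in $\{z\le a\}$. For large $\tau$, $v^\tau\ge1-\eps_0$ in $\{z\ge a\}$, and Lemma~\ref{comp} gives $u\le v^\tau$ on both sides of $\{z=a\}$. The set of $\tau$ with $u\le v^\tau$ is closed and bounded below. Apply i) at its minimum.\qed

\begin{lemma}\label{liou}
If $c>g(p)$, every subsolution which decays fast for the slope $p$ vanishes identically.
\end{lemma}

\pf Replacing $u$ by the upper envelope of $\sup_nu(\cdot+nT_p)$, we may assume that $u$ is $p$-periodic. A planar front $V$ with speed $g(p)$ satisfies $N[V]=(g(p)-c)V_y<0$. If $u\not\equiv0$, Lemma \ref{slide} and periodicity give a translate of $V$ touching $u$ from above. This is impossible.\qed

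\section{Planar fronts with minimal speed}\label{s3}

In this section $U$ is a planar front with slope $p$ and speed $c=g(p)$, and $\cL=\cM+f'(U)$. We have $\cL U_y=0$ and $\cL(xU_y)=2U_{xy}$. The front is called {\it pulled} if $g(p)=g_0(p)$ and {\it pushed} if $g(p)>g_0(p)$. Barriers obtained by slowly modulating a planar front are used in \cite{NT,HS,GLLW}. Here the modulation has to come with a corrector adapted to the tail.

\begin{definition}\label{defc}
A right corrector of drift $r\in\R$ is a bounded $p$-periodic $C^2$ function $w>0$, tending to $0$ as $z\to-\infty$, such that
$$U+|\nabla w|+|\nabla^2w|\le Cw\qquad\hbox{and}\qquad 2U_{xy}-rU_y-\cL w\ge\gamma w .$$
When the drift is not mentioned, it is $0$. Left correctors are defined by reflection.
\end{definition}

For $0<\kappa\le\eta$, we set
\begin{equation}\label{h}
h(x)=\frac\eta\kappa\log(1+e^{-\kappa x}),\qquad m(x)=-h'(x)=\frac\eta{1+e^{\kappa x}} .
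\end{equation}
The function $h(x)-\eta\max(-x,0)$ is positive and bounded, and $m(x)\ge\frac\eta2e^{-\kappa x^+}$.

\begin{lemma}\label{bend}
Let $w$ be a right corrector of drift $r$, and let $\eta>0$ be small enough.\par
i$)$ There holds $g(p-\eta)\le c-r\eta$. If $U$ decays fast, then also $g(p+\eta)\ge c+r\eta$.\par
ii$)$ If $r=0$, then for all $R\in\R$ and $\kappa\in(0,\eta]$ the functions
$$\Phi^\pm(x,y)=\big(U\pm m(x-R)\,w\big)\big(x,y\pm h(x-R)\big)$$
satisfy $\pm N[\Phi^\pm]\le-\frac\gamma2\,m(x-R)\,w\big(x,y\pm h(x-R)\big)$.
\end{lemma}

\pf Let $j(x)$ satisfy $|j'|\le\eta$ and $|j''|+|j'''|\le2\eta|j'|$, and let $\Phi=(U-j'w)(x,y+j(x))$. Since $U_y+|U_{yy}|\le Cw$ and $f'$ is H\"older continuous, direct differentiation gives
$$N[\Phi]=j'\,(2U_{xy}-\cL w)+O(\eta^\delta|j'|\,w),$$
where $U$ and $w$ are evaluated at $(x,y+j(x))$. The choice $j=\pm h(\cdot-R)$ proves ii). For $j=-\eta x$ we get $N_{c-r\eta}[\Phi]<0$, and Lemma \ref{spread} applies to $\min(\Phi,1)$. For $j=\eta x$ we get $N_{c+r\eta}[\Phi]>0$. If $U$ decays fast and $\eta$ is small, then $\max(\Phi,0)\not\equiv0$ decays fast for the slope $p+\eta$ and the speed $c+r\eta$. Lemma \ref{liou} completes the proof.\qed

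A corrector of drift $0$ also has drift $r$ for small $r>0$, because $U_y\le Cw$. The right correctors built below have the following additional property:
\begin{equation}\label{tail}
\hbox{for all small $\eta>0$, there is $\lambda$ with }\lambda(p-\eta,1)\in\Omega\hbox{ and }w\le Ce^{\lambda z}.
\end{equation}

\begin{proposition}\label{pulled}
Assume that $U$ is pulled and that $g_0(p')<c$ for some $p'<p$. Then $U$ has a right corrector satisfying $(\ref{tail})$. In particular, $g(p-\eta)\le c-r\eta$ for some $r>0$ and all small $\eta>0$.
\end{proposition}

\pf \textit{Step 1: The tail of $U$.} The ray of slope $p$ meets $\{H\le0\}$ only at $\xi_0=\lambda_p(p,1)$, and $(p,1)\cdot\nabla H(\xi_0)=0$. For $\lambda(p',1)\in\Omega$, convexity gives $0>\lambda(p'-p)\,\partial_1H(\xi_0)$. Hence $d_0:=\partial_1H(\xi_0)>0$, and $\lambda_p(p-\eta,1)\in\Omega$ for small $\eta>0$. By Lemma \ref{slow}, (\ref{tail}) therefore holds for any $w\le CU$.

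Let $E=E_{\xi_0}$, and let $\hat x=\partial_{\xi_1}\log E_\xi$ and $s=-(p,1)\cdot\nabla_\xi\log E_\xi$ at $\xi=\xi_0$. Both $\hat x-x$ and $s+z$ are periodic functions of $x$, so $1\le|\nabla s|\le C$. Differentiating $\cL_0E_\xi=H(\xi)E_\xi$ in $\xi$, we find that
$$\hat x''+2\frac{E_x}E\,\hat x'=d_0,\qquad \cL_0\big(E\,F(s)\big)=E\,F''(s)\,|\nabla s|^2\quad\hbox{for all }F\in C^2(\R).$$
By (\ref{agmon}), the normalized translates of $U$ converge in $C^2_{loc}$ to multiples of $E$ as $s\to+\infty$. Thus $U_y/U\to\lambda_p$ and $U_{xy}/U_y-E_x/E\to0$. By Lemma \ref{slow}, both $f'(U)-f'(0)$ and $f(U)/U-f'(0)$ are $O(e^{-2\eps s})$ for some $\eps>0$.

Fix $s_0$ large. For $t>0$, the function $E\,(1+e^{-\eps s}-ts)$ is a subsolution of the linear operator $\cM+f(U)/U$ in the part of $\{s\ge s_0\}$ where it is positive. So its quotient by $U$ is maximal on $\{s=s_0\}$. Letting $t\to0$, we get $E\le CU$ in $\{s\ge s_0\}$.

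\step{Step 2: Construction of the corrector.} The function $\cL(\hat xU_y)=U_y\hat x''+2U_{xy}\hat x'$ is bounded. By Step 1, it is at least $2\gamma_1U$ in $\{s\ge s_0\}$ for some $\gamma_1>0$, if $s_0$ is large enough.

For large $K$ we have $\cL(e^{-Kz}U_y)>0$. Since $f'(1)<0$, the function $w_1=e^{-Kz}U_y-\eta_0$ satisfies $\inf_{s\le s_0+2}\cL w_1>0$ for small $\eta_0>0$. Let $\chi(s)$ be a smooth cutoff equal to $1$ for $s\le s_0+1$ and to $0$ for $s\ge s_0+2$. For large $M$, we then have $\cL(\hat xU_y+M\chi w_1)\ge2\gamma_1U$ outside $\{s_0+1\le s\le s_0+2\}$.

To correct this last zone, let $F_0$ vanish for $s\le s_0$ and solve $F_0''=\min(s-s_0,1)\,e^{-\eps(s-s_0)}$ for $s\ge s_0$. Put $F=\ell(1-e^{-F_0/\ell})$ with $\ell>0$. Then $F$, $F'$ and $F''$ are bounded, $0\le F\le F_0$, and $F''\ge F_0''-C/\ell$. Also $e^{-2\eps s}F_0\le Ce^{-2\eps s_0}F_0''$, with $C$ independent of $s_0$. If $s_0$ was chosen large enough, it follows that
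$$\cL\big(E\,F(s)\big)\ge E\,\big(F_0''/2-C/\ell\big)\quad\hbox{in }\{s\ge s_0\}.$$
Choose $M_1$ large, and then $\ell$ large. Since $E\le CU$, the function $v=\hat xU_y+M\chi w_1+M_1EF(s)$ satisfies $\cL v\ge\gamma_1U$ in $\R^2$.

Finally let $w=(x+M_2)U_y-v$. This function is $p$-periodic, and $2U_{xy}-\cL w=\cL v$. For large $M_2$ it is positive and comparable to $U$; note that $w\ge M\eta_0$ for large $z$. Its first and second derivatives are $O(U)$. So $w$ is a right corrector.\qed

The fast decay of pushed fronts is known in a sharper form for general periodic equations with smoother coefficients \cite{G}. We include a short proof.

\begin{lemma}\label{fast}
A pushed front decays fast.
\end{lemma}

\pf Fix $\xi=\lambda(p,1)\in\Omega$, and speeds $c_n<c$ close to $c$ with $c_n\to c$. Let $0\le u_n\le1$ be a $p$-periodic solution of $N_{c_n}[u_n]=0$ in $\{-b<z<0\}$, equal to $0$ on $\{z=-b\}$ and to $1$ on $\{z=0\}$. Any limit as $b\to+\infty$, extended by $1$, is a supersolution, and it equals $1$ by Lemma \ref{spread}. So we may fix $b=b_n>n$ such that $u_n\ge1/2$ on $\{z=-n\}$.

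Let $t_n$ be minimal with $u_n\le t_nE_\xi$, and let $X_n$ be a contact point. Then $z(X_n)\le C-n$, so $X_n$ is an interior point for large $n$. Since small multiples of $E_\xi$ are strict supersolutions, $u_n(X_n)\ge\eps_0$. Extend $u_n$ by $0$ to $\{z\le-b_n\}$ and translate $X_n$ into a bounded set. The upper half-relaxed limit is a $p$-periodic subsolution $u\not\equiv0$ with $u\le CE_\xi$. By Lemma \ref{slide} and the strong maximum principle, $u$ is a translate of $U$.\qed

\begin{proposition}\label{pushed}
Let $U$ be pushed. Then $g$ is differentiable at $p$. If $g'(p)>0$, then $U$ has a right corrector satisfying $(\ref{tail})$ and $U\le Ce^{\gamma z}w$.
\end{proposition}

\pf Fix $\xi=\lambda(p,1)\in\Omega$. Let $\omega>0$ be a $p$-periodic $C^{2,\delta}$ function equal to $E_\xi$ for $z\le0$ and to $1$ for $z\ge1$. By Lemma \ref{fast}, used with a larger exponent, $U\le Ce^{\gamma z}\omega$. Set
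$$\cG v=\frac{\cL(U_yv)}{U_y}=\Delta v+2\nabla\log U_y\cdot\nabla v+(q-c)v_y,\qquad \Psi=\frac\omega{U_y}.$$
The coefficients of $\cG$ are bounded in $C^{0,\delta}$. We have $\Psi\to+\infty$ as $|z|\to\infty$, and $\cG\Psi\le-\gamma\Psi$ outside a strip $\Sigma$. By concavity, $\cG\Psi^\theta\le-\theta\gamma\Psi^\theta$ outside $\Sigma$ for $0<\theta\le1$. Let $Y^j_\theta$ be the Banach space of $p$-periodic functions whose $C^{j,\delta}$ norms on unit discs are $O(\Psi^\theta)$. We claim that
\begin{equation}\label{erg}
\begin{array}{c}\hbox{for $F\in Y^0_\theta$, there are $W\in Y^2_\theta$ and $\langle F\rangle\in\R$ with }\cG W+F=\langle F\rangle,\\ \hbox{and $\langle F\rangle>0$ if $F\ge0$ and $F\not\equiv0$.}\end{array}
\end{equation}
Let $\chi(z)\ge0$ be smooth, compactly supported and large on $\Sigma$. After conjugation by $\Psi^\theta$, the operator $\cG-\chi$ has bounded coefficients and a uniformly negative zeroth order term. It is thus an isomorphism from $Y^2_\theta$ onto $Y^0_\theta$, and $\cG$ is a Fredholm operator of index $0$. If $W\in Y^2_\theta$ and $\cG W\ge0$, the maximum principle for the conjugated operator, applied outside $\Sigma$, gives $W\le\max_\Sigma W$. Then $W$ is constant by the strong maximum principle. Hence the kernel of $\cG$ consists of the constants, and its range has codimension $1$ and contains no nonzero function of one sign. This proves (\ref{erg}).

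Apply (\ref{erg}) to the bounded function $\cG x=2U_{xy}/U_y$. We obtain $W\in Y^2_{1/4}$ and $d\in\R$ such that
\begin{equation}\label{Z}
\cG Z=d,\qquad Z=x+W .
\end{equation}
Given $r<d$, let $w=(t\Psi+M-W)U_y$, with $t>0$ small and then $M$ large. This function is comparable to $\omega$, and
$$2U_{xy}-rU_y-\cL w=(d-r-t\,\cG\Psi)\,U_y\ge\gamma\omega .$$
So $w$ is a right corrector of drift $r$, with the stated bounds. Lemma \ref{bend} i), for all $r<d$, and its reflected version show that $g'(p)=d$. If $d>0$ we can take $r=0$.\qed

The next result explains why tangencies are excluded in Theorem \ref{main}. As in the half-space theorem for minimal surfaces \cite{HoM}, the proof uses barriers that move away logarithmically.

\begin{proposition}\label{half}
Let $U$ be pushed, with $g'(p)=0$, and let $\phi$ solve $(\ref{eq})$. Assume either that $\phi\to1$ as $z\to+\infty$ and $\phi\to0$ as $y\to-\infty$ for each $x$, or that $\phi$ decays fast for the slope $p$. Then $\phi$ is a translate of $U$.
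\end{proposition}

\pf \textit{Step 1: The barriers.} In (\ref{Z}) we have $d=0$. By (\ref{erg}), there are $a>0$ and $W_2\in Y^2_{1/2}$ with $\cG W_2+|\nabla Z|^2=a$. Fix $t>0$ so small that $2a-t\,\cG\Psi\ge\gamma\Psi$ in $\R^2$. Set
$$\Pi=Z^2-2W_2+t\Psi+M,\qquad\sigma=-\log\Pi,$$
with $M$ so large that $\Pi\ge1+Z^2+t\Psi/2$. Then $\Pi\ge\gamma(x^2+\Psi)$ and $|\nabla\Pi|+|\nabla^2\Pi|\le C\sqrt{\Pi\Psi}$. Consequently $(|\nabla\sigma|+|\nabla^2\sigma|)^2\le C\Psi/\Pi\le C$. Furthermore,
$$\Pi\,\cG\sigma=2a-t\,\cG\Psi-4|\nabla Z|^2+\frac{|\nabla\Pi|^2}\Pi .$$
For large $|z|$, the term $|\nabla Z|^2=O(\Psi^{1/2})$ is negligible compared with $\Psi$. In any strip, the sum of the last two terms tends to $0$ as $|x|\to\infty$. Thus $\cG\sigma\ge\gamma\Psi/\Pi$ outside a compact set.

For small $|\eps|$, define $\Phi_\eps$ by $\Phi_\eps(x,y-\eps\sigma(x,y))=U(x,y)$. By the chain rule,
$$N[\Phi_\eps](x,y-\eps\sigma)=U_y\,\Big(\eps\,\cG\sigma+O\big(\eps^2|\nabla\sigma|(|\nabla\sigma|+|\nabla^2\sigma|)\big)\Big).$$
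So $\eps N[\Phi_\eps]>0$ outside a compact set $K$ independent of $\eps\ne0$. The function $\Phi_\eps$ is Lipschitz, increasing in $y$, and tends to $U$ locally uniformly as $\eps\to0$. If $\eps>0$, then $\Phi_\eps\le U$, and $\Phi_\eps\to0$ as $|x|\to\infty$ in every strip. If $\eps<0$, then $\Phi_\eps\ge U$, and $\Phi_\eps\to1$ as $|x|\to\infty$ in every strip.

\step{Step 2: Sliding.} In the first case, Lemma \ref{slide} ii) lets us translate $\phi$ so that $U\le\phi$, while $U^s\le\phi$ fails for all $s>0$. Suppose that $\phi\not\equiv U$. Then $U<\phi$, and there is $s_0\in(0,1)$ with $U^{s_0}<\phi$ on the compact set $K'=K+\{0\}\times[-1,0]$. Let $\eps>0$ be small, and let $s$ be the largest number in $[0,s_0]$ with $\Phi_\eps^s\le\phi$. There is no contact point in $K'$ by the choice of $s_0$, and none elsewhere since $N[\Phi^s_\eps]>0$ there. As $\phi\ge U$, it follows that $\inf(\phi-\Phi^s_\eps)>0$ in every strip. By Lemma \ref{slide} i), $s=s_0$. Letting $\eps\to0$ gives $U^{s_0}\le\phi$, a contradiction.

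In the second case we arrange that $\phi\le U$, while $\phi\le U^{-s}$ fails for all $s>0$. The same argument then applies to the barriers $\Phi_\eps^{-s}$ with $\eps<0$.\qed

\section{Existence of curved fronts}\label{s4}

If $p_-=p_+$, a planar front solves (\ref{eq})-(\ref{cc}) as soon as $c\ge g(p_+)$. So let $p_-\ne p_+$, and let $U_\pm$ be planar fronts with slopes $p_\pm$ and speed $c$. The barriers that we construct satisfy a differential inequality only in part of the plane. Elsewhere, contact is excluded by a compactness argument and the two Liouville properties of Section \ref{s2}.

\medskip
\noindent\textbf{Proof of existence in part i) of Theorem \ref{main}.} Assume (\ref{C1}), and call $p_\pm$ {\it critical} if $g(p_\pm)=c$. If $p_+$ is critical, then $U_+$ has a right corrector $w_+$ satisfying (\ref{tail}). This follows from Proposition \ref{pulled} in the pulled case. In the pushed case it follows from Proposition \ref{pushed}, because (\ref{C1}) forces $g'(p_+)>0$. Similarly, $U_-$ has a left corrector if $p_-$ is critical.

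\step{Step 1: Construction of an upper barrier.} Fix $\eta>0$ small. Let $\bar p_\pm=p_\pm$ if $p_\pm$ is critical, and $\bar p_\pm=p_\pm\pm\eta$ otherwise. On $I=[\bar p_-+\eta,\bar p_+-\eta]\subset[p_-,p_+]$ we have $g<c$. For a large parameter $R$, set
$$a(p)=\frac{(p-\bar p_-)(\bar p_+-p)}{|I|+\eta},\qquad\zeta_p=y+px+Ra(p),\qquad R'=\frac{|I|}{|I|+\eta}\,R .$$
Then $a=\eta$ at both ends of $I$, and $p\mapsto\zeta_p$ is nondecreasing on $I$ when $x\ge R'$.

Choose a continuous function $\lambda(p)$ on $I$ such that $\xi(p)=\lambda(p)(p,1)\in\Omega$. If $p_+$ is critical, we require that $w_+\le C\exp(\lambda(p_+-\eta)z_{p_+})$, using (\ref{tail}). Otherwise we take $\lambda(p_+)$ slightly larger than $\lambda_{p_+}$, so that $U_+^{1+\delta/2}\le C\exp(\lambda(p_+)z_{p_+})$ by Lemma \ref{slow}. We proceed in the same way at the left end. Let $\nu$ be the Lebesgue measure on $I$ plus unit masses at the two ends. For $\eps\in(0,1]$, put
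$$S=\eps\int_IE_{\xi(p)}\big(x,y+Ra(p)\big)\,d\nu(p).$$
Then $\cL_0S\le-\gamma_0S$, with $\gamma_0>0$ independent of $R$ and $\eps$.

If $p_+$ is critical, let $\Phi_+$ be the function $\Phi^+$ of Lemma \ref{bend} ii), built on $U_+$ and $w_+$. Otherwise let $\Phi_+=U_+$. Define $\Phi_-$ by reflection. Then $\Phi_\pm\ge U_\pm$ and $N[\Phi_\pm]\le0$. Our barrier is
$$B=\Phi_++\Phi_-+S .$$
Since $f'$ is H\"older continuous and $f(0)=0$,
\begin{equation}\label{NB}
N[B]\le N[\Phi_+]+N[\Phi_-]+(C_1B^\delta-\gamma_0)S+C_1\min\big(\Phi_+\Phi_-^\delta,\,\Phi_-\Phi_+^\delta\big).
\end{equation}
The remaining parameters are chosen in the order $\kappa$, $\eps$, $R$. All constants are independent of $R$.

\step{Step 2: The critical sides.} Suppose that $p_+$ is critical. We show that $N[B]<0$ in $\{x\ge R',\ B\le1\}$. Let $\tilde z=z_{p_+}+h(x-R)$. In the whole plane,
\begin{equation}\label{phase}
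0\le\tilde z-\zeta_{p_+-\eta}-\eta(x-R)^+\le C .
\end{equation}
For $x\ge R'$, this gives $\zeta_p\le\tilde z-\eta(x-R)^+$ for all $p\in I$, and $\zeta_{\bar p_-+\eta}\le\tilde z-|I|x$. In that region we also have $\Phi_-\le C\exp(\lambda_*\zeta_{\bar p_-+\eta})$ for some $\lambda_*\in(0,\min\lambda]$, whether or not $p_-$ is critical. Hence, for any $A$, in $\{x\ge R',\ \tilde z\le A\}$,
$$S\le C_A\,\eps\,e^{-\lambda_*\eta(x-R)^+},\qquad\Phi_-\le C_A\,e^{-\lambda_*|I|x}.$$
Fix $\kappa<\min(\eta,\lambda_*\eta,\delta\lambda_*|I|)$. Then fix $A$, independent of $\eps$, so that $C_1B^\delta\le\gamma_0$ where $x\ge R'$ and $\tilde z\le-A$, and so that $f$ is nonincreasing on $[\Phi_+,+\infty)$ where $\tilde z\ge A$.

Where $\tilde z\ge A$ and $B\le1$, we have $f(B)\le f(\Phi_+)$, $\cM\Phi_-\le0$ and $\cM S<0$. So $N[B]<0$ there. Where $\tilde z\le A$, we use (\ref{NB}) and $N[\Phi_+]\le-\frac\gamma2mw_+$, with $m=m(x-R)\ge\frac\eta2e^{-\kappa(x-R)^+}$. Since $\Phi_+\le Cw_+$, the last term of (\ref{NB}) is at most $\frac\gamma8mw_+$ for large $R$. The term containing $S$ is nonpositive if $\tilde z\le-A$. If $|\tilde z|\le A$, it is at most $\frac\gamma8mw_+$ for small $\eps$, because $w_+$ is bounded below there. This proves the assertion. The same holds in $\{x\le-R'\}$ if $p_-$ is critical. We now fix $\eps$.

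\step{Step 3: The central region.} Let $D_R$ be the plane minus the half-planes (at most two) treated in Step 2. By (\ref{phase}) and the choice of $\lambda$ at the ends of $I$,
\begin{equation}\label{dom}
\begin{array}{ll}\Phi_\pm\le CS\ \hbox{ in }\{\pm x\le R\}&\hbox{if $p_\pm$ is critical},\vspace{3pt}\\ \Phi_\pm^{1+\delta/2}\le Ce^{-\gamma R}S\ \hbox{ in }\R^2&\hbox{otherwise}.\end{array}
\end{equation}
So the last term of (\ref{NB}) is at most $CB^{\delta/2}S$ in $D_R\cap\{B\le1\}$. Hence there is $\eps_1>0$, independent of $R$, such that $N[B]<0$ in $D_R\cap\{B\le\eps_1\}$.

We claim that, for large $R$, no subsolution $u\le B$ coincides with $B$ at a point. Otherwise there are $R_n\to+\infty$, subsolutions $u_n\le B_n$, and contact points $X_n$. By the above, $X_n\in D_{R_n}$ and $\eps_1\le u_n(X_n)\le1$. Take $X_n'\in L\Z\times\R$ with $|X'_n-X_n|\le L$. Since $S_n(X_n)\le1$, the measures $\mu_n=\exp(\lambda(p)\zeta_p(X'_n))\,d\nu(p)$ are bounded, and a subsequence converges weakly to some $\mu$.

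The support of $\mu$ contains at most one point. Indeed, if it contained two, then $\zeta_p(X_n')\ge-C$ at some point near each of them. As $\partial_p^2\zeta_p\le-\gamma R_n$, we would get $\zeta_p(X'_n)\ge\gamma R_n-C$ on a fixed interval in between, and $\mu_n$ would be unbounded.

Thus $S_n(\cdot+X'_n)$ converges locally uniformly to a nonnegative multiple of $E_{\xi(p_0)}$, for some $p_0\in I$. By (\ref{dom}), and since $R_n-R'_n\to+\infty$, the upper half-relaxed limit of $u_n(\cdot+X'_n)$ is at most $CE_{\xi(p_0)}$. It is a nonzero subsolution, and $g(p_0)<c$. This contradicts Lemma \ref{liou}, and the claim follows.

\step{Step 4: Conclusion.} Fix such an $R$, and let $\underline\phi=\max(U_-,U_+)$. Let $\phi_n$ solve $N[\phi_n]=0$ in the disc of radius $n$, with $\underline\phi\le\phi_n\le1$ and $\phi_n=\underline\phi$ on the boundary. Extended by $\underline\phi$, it is a subsolution. We have $B^\tau>\underline\phi$ for all $\tau\ge0$, and $B^\tau>1$ in the disc for large $\tau$. Decreasing $\tau$ to $0$ and using Step 3, we obtain $\phi_n\le B$. A subsequence converges to a solution $\phi$ with $\underline\phi\le\phi\le\min(B,1)$. Here $G(x)=\max(p_-x,p_+x)$. So $\underline\phi\to1$ as $y+G(x)\to+\infty$, and $B\to0$ as $y+G(x)\to-\infty$. This gives (\ref{cc}).\qed

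\noindent\textbf{Proof of existence in part ii) of Theorem \ref{main}.} Now $G(x)=\min(p_-x,p_+x)$. By (\ref{strict}), $g_0<c$ in $(p_+,p_-)$. If $U_+$ were pulled, the reflected Proposition \ref{pulled} would give $g(p_++\eta)<c$, against (\ref{C2}). So $U_+$ is pushed and $g'(p_+)>0$, and Proposition \ref{pushed} provides a right corrector $w_+$. Similarly, $U_-$ has a left corrector.

\step{Step 1: Construction of a lower barrier.} For small $\eta$, let $I=[p_++\eta,p_--\eta]$. Define $R'$ as before, and set
$$a(p)=\frac{(p-p_+)(p_--p)}{|I|+\eta},\qquad G_R(x)=\min_{p\in I}\big(px-Ra(p)\big).$$
Then $G_R'\in I$, $|G_R''|\le C/R$, and $G_R(x)=(p_++\eta)x-\eta R$ for $x\ge R'$. Let $\Phi_+$ be the function $\Phi^-$ of Lemma \ref{bend} ii), built on $U_+$ and $w_+$, and define $\Phi_-$ by reflection. For $R'\le x\le R$, the phase $z_{p_+}-h(x-R)$ differs from $y+G_R(x)$ by a bounded amount, and $m(x-R)\ge\eta/2$. Since $U_+\le Cw_+$ and $U_+=o(w_+)$ as $z_{p_+}\to-\infty$, there are $\eps_1\in(0,1/2)$ and $A_1$, independent of $R$, such that
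$$b_0:=\max\big(0,\min(1-\eps_1,\ y+G_R(x)+A_1)\big)\ \ge\ \Phi_\pm\quad\hbox{on }\{x=\pm R'\}.$$
Let $b=b_0$ for $|x|\le R'$, and $b=\max(\Phi_\pm,0)$ for $\pm x>R'$. This function is upper semicontinuous, and continuous in $y$. Since $\eta$ is small, there is $A_2$, independent of $R$, such that
\begin{equation}\label{bhalf}
b\ge1/2\quad\hbox{in }\{|x|\le R,\ y+G_R(x)\ge A_2\}.
\end{equation}

Let us check that $b<\overline\phi:=\min(U_-,U_+)$ if $\kappa$ is small and $R$ is large. For $|x|\le R'$, this follows from $G_R\le G-\eta(R-R')$. For $x>R'$, we have $\Phi_+<U_+$. At a point where $\Phi_+>0$, we also have $\Phi_+\le1-\gamma m(x-R)$ and $m(x-R)<U_+/w_+\le C\exp(\gamma z_{p_+})$. For small $\kappa$, the latter gives $z_{p_-}\ge(p_--p_+)x/2-C$. Now $1-U_-\le C\exp(-\gamma z_{p_-})$, because $f'(1)<0$. So $\Phi_+<U_-$ for small $\kappa$ and large $R$. The left side is symmetric.

\step{Step 2: Absence of contact.} We claim that, for large $R$, no positive supersolution $v\ge b$ coincides with $b$ at a point. Contact is impossible in $\{|x|>R'\}$, since $N[\Phi_\pm]>0$. Suppose that it occurs for $v_n$ at $X_n=(x_n,y_n)$, with $|x_n|\le R'_n$ and $R_n\to+\infty$. Then $v_n(X_n)\le1-\eps_1$ and $y_n+G_{R_n}(x_n)\ge-A_1$. Along a subsequence, $G_{R_n}(x_n+x)-G_{R_n}(x_n)\to p_0x$ locally uniformly, with $p_0\in I$. Translate $X_n$ into a bounded set. The lower half-relaxed limit of $v_n$ is a supersolution $v\not\equiv1$. By (\ref{bhalf}), $v\ge1/2$ for large $z_{p_0}$. As $g(p_0)>c$, this contradicts Lemma \ref{spread}.

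\step{Step 3: Conclusion.} Let $\phi_n$ solve $N[\phi_n]=0$ in the disc of radius $n$, with $0<\phi_n\le\overline\phi$ and $\phi_n=\overline\phi$ on the boundary. Extended by $\overline\phi$, it is a supersolution. We have $b^{-\tau}<\overline\phi$ for all $\tau\ge0$, and $b^{-\tau}=0$ in the disc for large $\tau$. By sliding and Step 2, $b\le\phi_n$. In the limit we get a solution with $b\le\phi\le\overline\phi$. The upper bound gives the first condition in (\ref{cc}). The lower bound gives $\phi\ge1/2$ when $y+G(x)$ is large. Since $f>0$ in $(0,1)$, the only entire solution with values in $[1/2,1]$ is $1$. The second condition in (\ref{cc}) follows by compactness.\qed

\section{Nonexistence of curved fronts}\label{s5}

\noindent\textbf{Proof of necessity in Theorem \ref{main}.} Let $\phi$ solve (\ref{eq})-(\ref{cc}). A subsequence of $\phi(\cdot+nT_{p_+})$ converges, as $n\to+\infty$, to a solution which tends to $0$ and $1$ as $z_{p_+}\to-\infty$ and $+\infty$. By Lemma \ref{spread}, $c\ge g(p_+)$. Likewise $c\ge g(p_-)$. This settles the case $p_-=p_+$. Otherwise, let $J$ be the open interval with ends $p_\pm$. By (\ref{strict}), $g_0<c$ in $J$.

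\step{Case 1: $p_-<p_+$.} Then $\phi\to1$ as $z_p\to+\infty$, for every $p\in\overline J$. Suppose that $g(p)\ge c$ for some $p\in J$. A planar front $U$ with slope $p$ and speed $g(p)$ is pushed, and it is a subsolution for the speed $c$. The set $\Omega$ increases with the speed, so Lemma \ref{fast} and the remark after Lemma \ref{comp} show that $U$ decays fast for the speed $c$. In every strip, $\phi\to1$ as $|x|\to\infty$, whereas $\sup U<1$. By Lemma \ref{slide} ii), a translate of $\phi$ touches $U$ from above at some point. It must then coincide with $U$, which is absurd. Hence $g<c$ in $J$.

Since $g$ is continuous, it remains to show that, if $g(p_+)=c$, then $g(p_+-\eta)\le c-r\eta$ for some $r>0$ and all small $\eta>0$; the left end is symmetric. If the front $U_+$ of slope $p_+$ is pulled, this is Proposition \ref{pulled}. If it is pushed, then $g'(p_+)\ge0$. Equality is excluded by Proposition \ref{half}, because $\phi$ is not planar. This proves (\ref{C1}).

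\step{Case 2: $p_+<p_-$.} Now $\phi\to0$ as $z_p\to-\infty$, uniformly for $p\in\overline J$. By Lemma \ref{slow}, $\phi\le Ce^{\xi\cdot X}$ in $\R^2$ for $\xi=\lambda(p_\pm,1)$ with $0<\lambda<\lambda_{p_\pm}$. Taking geometric means, the same holds for all convex combinations of such vectors. The open segment between $\lambda_{p_+}(p_+,1)$ and $\lambda_{p_-}(p_-,1)$ lies in the open set $\Omega$ and meets every ray with slope in $J$. Therefore $\phi$ decays fast for every slope $p\in J$, and $g\ge c$ in $J$ by Lemma \ref{liou}. By continuity, $g(p_\pm)=c$.

Suppose that $g(p)=c$ for some $p\in J$, and let $U$ be a planar front of slope $p$. In every strip, $\phi\to0$ as $|x|\to\infty$. By Lemma \ref{slide} ii), a translate of $U$ touches $\phi$ from above, which is again absurd. Hence $g>c$ in $J$.

By the reflected Proposition \ref{pulled}, $U_+$ cannot be pulled. So it is pushed, and $g'(p_+)\ge0$. Fix $\lambda$ with $\lambda(p_+,1)\in\Omega$. By (\ref{unif}), $\phi\le Ce^{\lambda z_p}$ with the same $C$ for all $p\in J$ close to $p_+$. Thus $\phi$ decays fast for the slope $p_+$ as well, and Proposition \ref{half} gives $g'(p_+)>0$. Symmetrically $g'(p_-)<0$, and (\ref{C2}) follows.\qed

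\noindent\textbf{Proof of Corollary \ref{cor}.} If $f(u)\le f'(0)u$, then $\min(E_\xi,1)$ is a supersolution whenever $H(\xi)\le0$. So $g=g_0$ by Lemmas \ref{spread} and \ref{slow}. If $q\equiv0$, then $g(p)=g(0)\sqrt{1+p^2}$. In both cases $g$ is convex, which rules out the condition in part ii) of Theorem \ref{main}. If $p_-<p_+$ and $c\ge\max g(p_\pm)$, then $g<c$ at the midpoint of $[p_-,p_+]$, by (\ref{strict}) or by the explicit formula. Convexity then yields (\ref{C1}).\qed

\section{Construction of the counterexample}\label{s6}

This section contains the proof of Theorem \ref{ex}. We add to a pushed reaction a small term that oscillates rapidly in $u$. In a channel where the flow helps the propagation, this term raises the effective reaction rate of a horizontal front, while it averages out for a tilted front. The channel is bounded by regions of strong vertical diffusion, which we produce at the end by a rapidly oscillating shear, as in Taylor dispersion.

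\step{Step 1: The data.} We start from the explicit front of Hadeler and Rothe \cite{HR}:
$$f_1(u)=\tfrac3{16}\,u(1-u)(1+6u),\qquad U_0(z)=\frac1{1+e^{-3z/4}},\qquad U_0''-U_0'+f_1(U_0)=0 .$$
Let $\omega(z)>0$ be smooth, equal to $e^{z/2}$ for $z\le0$ and to $1$ for $z\ge1$. There is $A$ such that
\begin{equation}\label{om}
\omega''-\omega'+f_1'(U_0)\,\omega\le-\omega/20\quad\hbox{for }|z|\ge A .
\end{equation}
Take $\rho\in C_c^\infty((0,1))$ with $0\le\rho\le1$ and $\rho=1$ on $U_0([-A-1,A+1])$. Let $K\subset(0,\infty)\times\R$ be a compact neighbourhood of $\{(U_0'(z),U_0''(z)):U_0(z)\in{\rm supp}\,\rho\}$.

Let $D$ and $b$ be even $4$-periodic functions, with $D=0$ on $[-1,1]$ and $D=2$ on $(1,3)$, and with $b$ smooth, of mean $-1$, and equal to $1$ on $[-1,1]$. For small $\eps,\mu>0$ and a constant $\gamma_*$ fixed below, set
$$f(u)=f_1(u)+\eps\rho(u)\cos\frac u\mu-3\gamma_*\eps^2\rho(u)^2,\qquad\mathcal N[u]=\frac{u_{xx}}\mu+Du_{yy}+bu_y+f(u).$$
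For small $\eps$, the function $f$ satisfies (\ref{cf}) whatever $\mu$ is. In this section it is extended outside $[0,1]$ by the polynomial $f_1$.

\step{Step 2: The cell problems.} For $(P,Q)\in\R^2$, let $\theta(x;P,Q)$ be the periodic solution with zero mean of
$$\theta_{xx}+(D-1)Q+(b+1)P=0 .$$
Fix $p\in\R$ and let $(P,Q)\in K$. On functions of $(x,\tau)\in\R/4\Z\times\R/2\pi\Z$, consider
$$\cA=(\partial_x+pP\partial_\tau)^2+bP\partial_\tau+\mu^{-1}DP^2\partial_\tau^2 .$$
We solve
\begin{equation}\label{cell}
\cA V_1=-\cos(\tau+\theta),\qquad\cA V_2=V_1\sin(\tau+\theta)+\Gamma,
\end{equation}
where $\Gamma$ is the mean value of $-V_1\sin(\tau+\theta)$. Here $V_1={\rm Re}(a_1(x)e^{i\tau})$ and $V_2=a_0(x)+{\rm Re}(a_2(x)e^{2i\tau})$. The function $a_0$, taken with zero mean, is obtained by two integrations. For $j=1,2$, the equation for $a_j$ has the form
$$\Big(\frac d{dx}+ijpP\Big)^2a+ijbPa-\mu^{-1}j^2P^2Da=F .$$
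The associated sesquilinear form is bounded and coercive for the norm $(\|a\|_{H^1}^2+\mu^{-1}\int D|a|^2)^{1/2}$, uniformly in $\mu\le1$ and $(P,Q)\in K$. Its derivatives in $P$ are bounded for the same norm. Hence $a_1$, $a_2$ and their derivatives in $(P,Q)$ are bounded in this norm. If $a$ is any of these functions, we deduce that
\begin{equation}\label{small}
|a|\le C,\qquad\hbox{and}\qquad D|a|+\mu|a'|\to0\ \hbox{ uniformly as }\mu\to0 .
\end{equation}
For the last term, note that the equation gives $\|\mu a''\|_{L^2}=O(\sqrt\mu)$. Also, $a_0$ and its derivatives in $(P,Q)$ are bounded in $W^{2,\infty}$.

As $\mu\to0$, $a_1$ converges to the function $a^0$ which vanishes on $[1,3]$ and solves
$$\Big(\frac d{dx}+ipP\Big)^2a^0+iPa^0=-e^{i\theta}\ \hbox{ in }(-1,1),\qquad a^0(\pm1)=0 .$$
Multiplying by $\overline{a^0}$ and taking imaginary parts, we obtain, uniformly in $K$,
$$\Gamma=\frac18\int_{-2}^2{\rm Im}(a_1e^{-i\theta})\ \longrightarrow\ \Gamma_0(p;P,Q)=\frac P8\int_{-1}^1|a^0|^2>0 .$$
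Choose $\gamma_*>0$ with $\Gamma_0(0;\cdot)\ge5\gamma_*$ on $K$. The function $\tilde a=e^{ipPx}a^0$ solves $\tilde a''+iP\tilde a=-e^{i(\theta+pPx)}$ with Dirichlet conditions. As $p\to+\infty$, the right-hand side tends weakly to $0$, uniformly in $K$. So we can fix $p_1>0$ with $\Gamma_0(p_1;\cdot)\le\gamma_*$ on $K$.

\step{Step 3: Barriers for $\mathcal N$.} For small $t>0$, take either $p=0$ and $U=U_0-t\omega$, or $p=p_1$ and $U=U_0+t\omega$. Put $z=y+\mu px$, $P=U'(z)$, $Q=U''(z)$, $\tau=U(z)/\mu$ and $\rho=\rho(U(z))$. Then $(P,Q)\in K$ wherever $\rho\ne0$. Define
$$u=U(z)+\mu\theta+\mu V,\qquad V=\eps\rho V_1+\eps^2\rho^2V_2 .$$
On functions of $(x,z,\tau)$, the derivatives $\partial_x$ and $\partial_y$ act as $\partial_x+\mu p\partial_z+pP\partial_\tau$ and $\partial_z+\mu^{-1}P\partial_\tau$. The function $\theta$ and its derivatives are $O(\omega)$, and $V$ has compact support in $z$. By (\ref{small}), the terms $\mu V_{xz}$, $DV_\tau$ and $DV_{z\tau}$ tend uniformly to $0$. As $\mu\to0$, we therefore have
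$$\begin{array}{rcl}\mathcal N[u]&=&\theta_{xx}+DQ+bP+f_1(U)+\cA V+\eps\rho\cos(\tau+\theta+V)-3\gamma_*\eps^2\rho^2+o(1)\,\omega\vspace{4pt}\\ &=&U''-U'+f_1(U)+\eps^2\rho^2\big(\Gamma_0-3\gamma_*+O(\eps)\big)+o(1)\,\omega ,\end{array}$$
where the second line uses (\ref{cell}). The term $O(\eps)$ is uniform in $t$ and $\mu$. Fix $\eps$ so that it is at most $\gamma_*$ in absolute value. The bracket is then at least $\gamma_*$ for $p=0$, and at most $-\gamma_*$ for $p=p_1$.

Next fix $t$ small. For $|z|\le A$ we have $\rho=1$ and $U''-U'+f_1(U)=O(t)$. For $|z|\ge A$ we use (\ref{om}), the quadratic remainder being $O(t^2\omega)$. Finally fix $\mu$ small. Calling the two functions $u^-$ (for $p=0$) and $u^+$ (for $p=p_1$), we obtain
\begin{equation}\label{bar}
\mp\,\mathcal N[u^\pm]\ge\gamma\omega\quad\hbox{a.e.},\qquad|u^\pm-U_0\mp t\omega|\le t\omega/2 .
\end{equation}
These functions are $W^{2,\infty}_{loc}$ in $x$ and smooth in $y$. The derivatives $\partial_x^i\partial_y^ju^\pm$ with $i\le2$ and $i+j\ge1$ are $O(\omega)$. So we can fix $\nu>0$ such that (\ref{bar}) still holds, with a smaller $\gamma$, when $\nu u_{yy}$ is added to $\mathcal N$.

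\step{Step 4: Replacing the diffusion by a shear flow.} Let $\chi_n(x)=s_n(x)\cos(\pi nx)/(\pi n)$. Here the functions $s_n$ are smooth, even, $4$-periodic and uniformly bounded, with $s_n\to\sqrt{2\mu D}$ a.e.\ and $\|s_n'\|_\infty=o(n)$. Then $\chi_n'\rightharpoonup0$ and $(\chi_n')^2\rightharpoonup\mu D$ weakly-$*$ in $L^\infty$. For $v(x,y)=\tilde u(x,y-\chi_n(x))$, we have
\begin{equation}\label{fin}
\frac{v_{xx}}\mu+\nu v_{yy}+\Big(b+\frac{\chi_n''}\mu\Big)v_y+f(v)=\mathcal N[\tilde u]+\nu\tilde u_{yy}+\frac{\mathcal R_n\tilde u}\mu,
\end{equation}
where $\mathcal R_n=-2\chi_n'\partial_{xy}+((\chi_n')^2-\mu D)\partial_{yy}$ and the right-hand side is evaluated at $(x,y-\chi_n(x))$.

Take $\tilde u=u^\pm+\varrho_n$, where $\varrho_n$ is the convolution in $x$ of $\mathcal R_nu^\pm$ with $e^{-M|x|}/(2M)$, and $M>\mu p_1$ is fixed. Thus $\partial_{xx}\varrho_n=M^2\varrho_n-\mathcal R_nu^\pm$. By the weak convergences above and the bounds on $u^\pm$, the functions $\varrho_n$, $\partial_x\varrho_n$ and their $y$-derivatives of order at most two are $o(1)\,\omega$, uniformly as $n\to\infty$. So the right-hand side of (\ref{fin}) equals $\mathcal N[u^\pm]+\nu u^\pm_{yy}+o(1)\,\omega$. Fix $n$ large, and call $v^\pm$ the resulting functions.

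In the variables $(\sqrt\mu\,x,\,y/\sqrt\nu)$, the left-hand side of (\ref{fin}) is $N[v]$, with
$$c=\frac1{\sqrt\nu},\qquad q=\frac{b+1+\chi_n''/\mu}{\sqrt\nu}.$$
This flow is smooth, even, periodic and of mean zero. The functions $v^\pm$ belong to $W^{2,\infty}_{loc}$, so their differential inequalities hold in the viscosity sense. As $U_0=o(\omega)$ at $-\infty$, the function $\max(v^-,0)$ is a nonzero subsolution which vanishes for very negative $y$. By Lemma \ref{liou}, $g(0)\ge c$. The function $v^+$ is positive, with $N[v^+]\le-\gamma\omega$ and $|v^+_y|\le C\omega$. So $\min(v^+,1)$ is a supersolution for a speed slightly smaller than $c$. It tends to $0$ and $1$ as $z_{p^*}\to-\infty$ and $+\infty$, where $p^*=p_1\sqrt{\mu/\nu}$. By Lemma \ref{spread}, $g(p^*)<c\le g(0)$. Since $q$ is even, so is $g$.

\step{Step 5: Conclusion.} For $p_\pm=\pm p^*$, that is $\alpha=\beta<\pi/2$, the maximum $c^*$ of $g$ on $[p_-,p_+]$ exceeds $g(p_\pm)$ and is attained inside the interval. Condition (\ref{C1}) holds exactly when $c>c^*$, which proves ii).

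For i), choose $\eps'>0$ with $g(p^*)+\eps'(p^*)^2<g(0)$, and let $\hat p$ minimize $g(p)+\eps'p^2$ on $[0,p^*]$. Then $\hat p>0$, and $g(p)-g(\hat p)\ge\eps'(\hat p^2-p^2)$ for $|p|\le\hat p$. This is (\ref{C2}) with $p_\pm=\mp\hat p$ and $c=g(\hat p)$. By Theorem \ref{main}, a conical front exists with $\alpha=\beta>\pi/2$. The proof of Theorem \ref{ex} is complete.\qed

\end{document}
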